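\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\gt}{\gamma_t}
\newcommand{\gR}{\gamma_R}
\newcommand{\gw}{\gamma_{w2}}
\newcommand{\gs}{\gamma_{\{2\}}}
\newcommand{\gts}{\gamma_{t\{2\}}}
\newcommand{\gtwo}{\gamma_2}
\newcommand{\gd}{\gamma_{\times2}}
\newcommand{\gtd}{\gamma_{t\times2}}
\newcommand{\rw}{\widetilde\gamma_{w2}}
\newcommand{\rtwo}{\widetilde\gamma_2}
\newcommand{\rd}{\widetilde\gamma_{\times2}}
\newcommand{\rtd}{\widetilde\gamma_{t\times2}}

\title{Thirteen domination parameters with number $2$:\\
a short proof of their interrelations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
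Bonomo, Bre\v sar, Grippo, Milani\v c and Safe compared thirteen domination
parameters of graphs. For each of the $156$ ordered pairs they either found a
sharp bound on the first parameter in terms of the second, or showed that no
bound exists. We give a short, self-contained proof of their theorem, including
sharpness and non-existence. Its hardest entry says that the total
$\{2\}$-domination number is at most twice the weak $2$-domination number. We
obtain it by applying another entry to a double cover of the graph. That entry
and a third one come from a single lemma on matchings and vertex covers. The
remaining bounds follow from the definitions or from local changes to an
optimal solution.
\end{abstract}

\section{Introduction}

\subsection{Prologue}

Many variants of domination ask that vertices be dominated twice in some sense,
and inequalities between them have mostly been found one at a time. Bonomo,
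Bre\v sar, Grippo, Milani\v c and Safe~\cite{BBGMS} settled all comparisons among
thirteen parameters. Their main result is a $13\times13$ table, reproduced here
as Table~\ref{tab:bounds}. Its proof uses seventeen propositions for the upper
bounds, two theorems of Gallai, several inequalities quoted from other papers,
and fourteen families of examples. We know of no other proof of the whole table.
The purpose of this paper is to give a simpler one.

\subsection{Classification of parameters and earlier bounds}

The classification in~\cite{BBGMS} rests on three choices: which neighborhoods
must be dominated, whether a vertex may be used twice, and whether the two
dominators must have different colors. This gives twelve parameters, two of
which equal $2\gamma$ and $2\gt$, where $\gamma$ and $\gt$ are the domination
and total domination numbers. The thirteenth parameter is the Roman domination
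number $\gR$. We keep the notation and numbering of~\cite{BBGMS}. Elsewhere
$\gw$ is called the Italian or Roman $\{2\}$-domination number, and $\rw$ is the
$2$-rainbow domination number of Bre\v sar, Henning and Rall~\cite{BHR}.

Some entries are older than the table. The bound $\gR\le2\gamma$ appears
in~\cite{CDHH}, the bound $\rw\le\gR$ in~\cite{WX}, and $\gR\le\frac32\rw$
in~\cite{CJ,FF}. The inequality $\gt\le\rw$ was proved for trees in~\cite{CHH}
and in general by Furuya~\cite{Furuya}. We prove all of these again. We have not
been able to consult Furuya's proof, and claim no novelty for our proof of that
entry.

\subsection{The simplification}

The longest argument in~\cite{BBGMS} is the proof of $\gts\le2\gw$. It removes
three subgraphs in turn, reduces the remainder to subdivision graphs, and applies
Gallai's theorem on $2$-edge covers and $2$-vertex covers. Our main observation is
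that none of this is needed: every graph $G$ without isolated vertices has a
double cover $G'$ with
\[
 \gts(G)\ \le\ \gt(G')\ \le\ \rw(G')\ \le\ 2\gw(G).
\]
The middle inequality is Furuya's, and the other two can be read off the
construction. Double covers given by a set of twisted edges are a standard tool
(see, e.g.,~\cite{BL}), and domination in covers is studied in~\cite{Annor}. We
have not seen them used to compare two parameters in this way.

There are three further savings. First, Lemma~\ref{lem:match} gives both
$\gt\le\rw$ and $\gt\le(3\gw-1)/2$ with no case distinction. Second,
Lemma~\ref{lem:grow} gives all three nontrivial bounds among $\gtwo$, $\gd$ and
$\gtd$. Third, nine families of examples suffice, and giving two of them many
parallel paths removes the exchange arguments from their analysis.

Several ideas come from~\cite{BBGMS}. The auxiliary graph in
Lemma~\ref{lem:match} and the use of matching duality have counterparts there,
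as does the device of letting one new vertex serve two old ones.
Propositions~\ref{prp:easy} and~\ref{prp:recolor} are essentially known
arguments, from~\cite{BBGMS} and the papers cited above, in shorter form.

\subsection{Organization of the paper}

Section~\ref{sec:def} defines the parameters, and Section~\ref{sec:comp} states
the theorem and gives a road map for its proof. The upper bounds are proved in
Section~\ref{sec:upper}, and sharpness and non-existence in
Section~\ref{sec:sharp}. Section~\ref{sec:algo} contains two closing remarks.

\section{Definitions and preliminaries}\label{sec:def}

Graphs are finite, simple and nonempty. For a graph $G=(V,E)$, the open and closed
neighborhoods of $v$ are $N(v)$ and $N[v]$, and $\delta(G)$ is the minimum degree.
A set $D\subseteq V$ is \emph{dominating} if it meets every $N[v]$, and
\emph{total dominating} if it meets every $N(v)$. The least sizes of such sets are
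$\gamma(G)$ and $\gt(G)$. A minimum over an empty collection is $\infty$.

We describe weight functions by tokens. A \emph{placement} is a finite set of
tokens, each lying on a vertex. A vertex is \emph{occupied} if it holds a token
and \emph{empty} otherwise. It \emph{sees} the tokens that lie on its neighbors.
To \emph{duplicate} a token is to add another one on the same vertex.

\begin{definition}
In a \emph{plain} placement the tokens have no colors, and a set of vertices is
\emph{good} if it holds at least two tokens. In a \emph{rainbow} placement each
token has color $a$ or $b$, and a set is \emph{good} if it holds tokens of both
colors. A placement is
\begin{itemize}
\item \emph{outer} if $N(v)$ is good for every empty vertex $v$;
\item \emph{closed} if $N[v]$ is good for every vertex $v$;
\item \emph{open} if $N(v)$ is good for every vertex $v$;
\item \emph{simple} if no vertex holds more than one token.
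\end{itemize}
Each parameter in the following array is the least number of tokens in a
placement of the indicated kind.
\begin{equation}\label{eq:array}
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|ccc}
 & \text{outer} & \text{closed} & \text{open}\\ \hline
\text{plain}           & \gw   & \gs     & \gts\\
\text{plain, simple}   & \gtwo & \gd     & \gtd\\
\text{rainbow}         & \rw   & 2\gamma & 2\gt\\
\text{rainbow, simple} & \rtwo & \rd     & \rtd
\end{array}
\end{equation}
A plain placement is \emph{Roman} if every empty vertex has a neighbor holding at
least two tokens. The least size of a Roman placement is $\gR$.
\end{definition}

The entries $2\gamma$ and $2\gt$ are correct because there the condition says
just that each color occupies a dominating, respectively total dominating, set.
A minimum placement never has three tokens on a vertex, nor two of the same
color. It is therefore a function from $V$ to $\{0,1,2\}$ or to the subsets of
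$\{a,b\}$, and our definitions agree with those of~\cite{BBGMS}. Placements are
plain unless we say otherwise.

The parameters $\gt,\gts,\gd,\rd$ are finite exactly when $\delta(G)\ge1$, and
$\gtd$ is finite exactly when $\delta(G)\ge2$. For $\rd$ this follows from
Proposition~\ref{prp:recolor}; for the others, use every vertex as often as
allowed. The remaining parameters, except $\rtd$, are always finite.

We need one classical theorem, and include its standard proof.

\begin{thm}[K\H onig~\cite{Konig}]\label{thm:konig}
Every bipartite graph has a matching and a vertex cover of the same size.
\end{thm}

\begin{proof}
Let $P,Q$ be the sides and $M$ a maximum matching. Direct the edges of $M$ from
$Q$ to $P$ and all other edges from $P$ to $Q$. Let $Z$ be the set of vertices
reachable from the unmatched vertices of $P$. Every vertex of $Q\cap Z$ is matched,
as there is no augmenting path. An edge of $M$ has both ends or neither end in
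$Z$, since its end in $P$ can be entered only along that edge. So
$C=(P\setminus Z)\cup(Q\cap Z)$ consists of exactly one end of each edge of $M$.
No edge, in $M$ or not, joins $P\cap Z$ to $Q\setminus Z$, so $C$ is a vertex
cover.
\end{proof}

\section{Comparison of parameters}\label{sec:comp}

\begin{thm}[Bonomo et al.~\cite{BBGMS}]\label{thm:main}
Let $\rho$ and $\sigma$ be the parameters of a row and of a different column of
Table~\ref{tab:bounds}.
\begin{enumerate}
\item[\rm(i)] If the entry is an expression $\varphi(x)$, then
$\rho(G)\le\varphi(\sigma(G))$ for every graph $G$ on which both parameters are
finite. Entries marked $*$ require $G$ to have an edge, and entries marked
$\dagger$ require $G\ne K_1$.
\item[\rm(ii)] Each of these bounds holds with equality for graphs with
arbitrarily large $\sigma(G)$.
\item[\rm(iii)] If the entry is a dash, then no function
$\varphi:\mathbb N\to\mathbb N$ satisfies $\rho(G)\le\varphi(\sigma(G))$ for all
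graphs $G$ on which both parameters are finite.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.45}
\setlength{\arraycolsep}{2.5pt}
$\begin{array}{|rl||c|c|c|c|c|c|c|c|c|c|c|c|c|}\hline
 & &1&2&3&4&5&6&7&8&9&10&11&12&13\\
 & &\gamma&\gt&\gw&\gs&\gts&\gtwo&\gd&\gtd&\rw&\rtwo&\rd&\rtd&\gR\\ \hline\hline
1&\gamma&=&x&x&x{-}1&x{-}1&x&x{-}1&x{-}1&x&x&\frac x2&\frac x2&x{-}1^*\\ \hline
2&\gt&2x&=&\frac{3x-1}2&x&x{-}1&\frac{3x-1}2&x&x{-}1&x&x&x&\frac x2&x\\ \hline
3&\gw&2x&2x&=&x&x&x&x&x&x&x&x&x&x\\ \hline
4&\gs&2x&2x&2x{-}1^*&=&x&2x{-}1^*&x&x&2x{-}1^*&2x{-}1^*&x&x&2x{-}2^*\\ \hline
5&\gts&4x&2x&2x&2x&=&2x&2x&x&2x&2x&2x&x&2x\\ \hline
6&\gtwo&-&-&-&-&-&=&x&x&-&x&x&x&-\\ \hline
7&\gd&-&-&-&-&-&2x{-}1&=&x&-&2x{-}1&x&x&-\\ \hline
8&\gtd&-&-&-&-&-&3x{-}2&2x{-}1&=&-&3x{-}2&2x{-}1&x&-\\ \hline
9&\rw&2x&2x&2x{-}2^\dagger&2x{-}2&2x{-}2&2x{-}2^\dagger&2x{-}2&2x{-}2&=&x&x&x&x\\ \hline
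10&\rtwo&-&-&-&-&-&-&-&-&-&=&x&x&-\\ \hline
11&\rd&-&-&-&-&-&-&-&-&-&2x&=&x&-\\ \hline
12&\rtd&-&-&-&-&-&-&-&-&-&-&-&=&-\\ \hline
13&\gR&2x&2x&2x{-}1&2x{-}2&2x{-}2&2x{-}1&2x{-}2&2x{-}2&\frac{3x}2&\frac{3x}2&x&x&=\\ \hline
\end{array}$
\caption{Bounds on the row parameter in terms of the value $x$ of the column
parameter. There are $103$ bounds and $53$ dashes.}\label{tab:bounds}
\end{table}

The graphs excluded in (i) are trivial: on an edgeless graph of order $n$ we have
$\gamma=\gw=\gtwo=\rw=\rtwo=\gR=n$ and $\gs=2n$. The exception $K_1$ is recorded
in~\cite{BBGMS} only for entry $(9,3)$, but these values show that $(9,6)$ needs
it too.

The proof is organized around a partial order $\sqsubseteq$ on the twelve members
of~\eqref{eq:array} together with $\gR$. It is generated by the following steps
upward: outer to closed, closed to open, adding the requirement ``simple'', plain
to rainbow, and the two relations $\rw\sqsubseteq\gR\sqsubseteq2\gamma$. Its least
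member is $\gw$ and its greatest is $\rtd$.

\begin{prp}\label{prp:order}
If $\rho\sqsubseteq\sigma$, then $\rho(G)\le\sigma(G)$ for every graph $G$.
\end{prp}

\begin{proof}
Each step within~\eqref{eq:array} strengthens the condition on the placement. Two
tokens on each vertex of a dominating set form a Roman placement. A Roman
placement becomes rainbow outer if we use both colors on each vertex with two
tokens.
\end{proof}

Table~\ref{tab:map} lists sixteen basic bounds, each named after its entry. Every
other entry of the last three columns of Table~\ref{tab:map} is explained in the
next two sections.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
$\begin{array}{|c|l|l|l|}\hline
\text{Bound}&\text{Inequality}&\text{Entries obtained (rows $\times$ columns)}
 &\text{Attained by}\\ \hline\hline
(1,3)&\gamma\le\gw&\{1\}\times\{3,6,9,10\}&kC_4\\
(1,4)&\gamma\le\gs-1&\{1,9,13\}\times\{4,5,7,8\}&S^+_{n,2n}\\
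(1,13)&\gamma\le\gR-1&\{1,4\}\times\{13\}&W_n\\
(2,4)&\gt\le\gs&\{2\}\times\{1,4,7,11\}&kK_2\\
(2,5)&\gt\le\gts-1&\{2\}\times\{5,8\}&S^+_{n,2n}\\
(9,3)&\rw\le2\gw-2&\{9\}\times\{3,6\}&S^+_{n,2n}\\
(13,3)&\gR\le2\gw-1&\{13\}\times\{3,6\}&S_{n,2n}\\
(13,9)&\gR\le\frac32\rw&\{13\}\times\{9,10\}&kC_4\\ \hline
(2,3)&\gt\le(3\gw-1)/2&\{2\}\times\{3,6\}&S_{n,2n}\\
(2,9)&\gt\le\rw&\{2\}\times\{9,10,13\}&kK_2\\
(5,3)&\gts\le2\gw&\{5\}\times\{1,3,4,6,7,9,10,11,13\}&kK_2\\ \hline
(4,3)&\gs\le2\gw-1&\{4\}\times\{3,6,9,10\}&F^4_n\\
(7,6)&\gd\le2\gtwo-1&\{7\}\times\{6,10\}&F^4_n\\
(8,6)&\gtd\le3\gtwo-2&\{8\}\times\{6,10\}&F^4_n\\
(8,7)&\gtd\le2\gd-1&\{8\}\times\{7,11\}&F^3_n\\
(11,10)&\rd\le2\rtwo&\{11\}\times\{10\}&kC_4\\ \hline
\multicolumn{2}{|l|}{\text{the order $\sqsubseteq$ alone}}
 &\text{the other $48$ bounds}&kK_{4,4}\\ \hline
\end{array}$
\caption{Road map for parts (i) and (ii) of Theorem~\ref{thm:main}.}\label{tab:map}
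\end{table}

\section{Proofs of upper bounds in Table~\ref{tab:bounds}}\label{sec:upper}

\subsection{Upper bounds following from the order}

With $2\gamma$ and $2\gt$ standing for rows and columns $1$ and $2$, the following
$48$ entries are instances of Proposition~\ref{prp:order}: all of rows $3$, $6$
and $10$ that are not dashes; all of column $12$; and
\begin{gather*}
\{1\}\times\{2,11\},\quad \{4\}\times\{1,2,5,7,8,11\},\quad \{5\}\times\{2,8\},
\quad \{7\}\times\{8,11\},\\
\{9\}\times\{1,2,10,11,13\},\quad \{13\}\times\{1,2,11\}.
\end{gather*}
The other $55$ bounds are listed in Table~\ref{tab:map}. Each is obtained from the
basic bound on its line by replacing the parameter on the right with one at least
as high in $\sqsubseteq$. For example, $\gts\le2\gw\le2\cdot2\gamma$ gives $(5,1)$.
In lines $(1,4)$ and $(1,13)$ we also multiply by $2$ and use
$\rw,\gR,\gs\sqsubseteq2\gamma$ on the left, to reach rows $9$, $13$ and $4$.
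So part~(i) of Theorem~\ref{thm:main} reduces to the sixteen basic bounds.

\subsection{Other upper bounds}

\subsubsection*{The first eight bounds}

\begin{prp}\label{prp:easy}
The first eight bounds of Table~\ref{tab:map} hold, provided that $G$ has an edge
in $(1,13)$, that $\delta(G)\ge1$ in $(2,4)$ and $(2,5)$, and that $G\ne K_1$ in
$(9,3)$.
\end{prp}

\begin{proof}
In each case start from a minimum placement for the parameter on the right.

$(1,3)$. The occupied vertices form a dominating set.

$(1,4)$ and $(2,5)$. Remove any token. Every closed, respectively open,
neighborhood still contains an occupied vertex.

$(1,13)$. The occupied vertices form a dominating set, and there are fewer of them
than tokens if some vertex holds two. Otherwise no vertex can be empty, and
$\gR\ge|V|>\gamma$.

$(2,4)$. A vertex with at most one token already has an occupied neighbor. From
each vertex with two tokens, move one of them to a neighbor. No vertex is vacated,
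so now every vertex has an occupied neighbor.

$(9,3)$. There are at least two tokens, since $G\neq K_1$. Color one $a$ and
another $b$, and replace each of the rest by two tokens of different colors. Any
two of the original tokens now supply both colors.

$(13,3)$. Duplicate all tokens but one. Every empty vertex sees a duplicated token.

$(13,9)$. Duplicate the tokens of a least frequent color and forget the colors.
Again every empty vertex sees a duplicated token.
\end{proof}

\subsubsection*{Bounds (2,3) and (2,9)}

\begin{lem}\label{lem:match}
Let $\delta(G)\ge1$, and let $X$ be an outer placement, plain or rainbow. For each
empty vertex choose two tokens that it sees, and let $H$ be the graph on $X$ whose
edges are the chosen pairs. If $M$ is a matching and $C$ is a vertex cover of $H$,
then
\[
\gt(G)\le|X|-|M|+|C|.
\]
\end{lem}

\begin{proof}
For each edge of $M$ take a vertex that sees both its tokens, and for each of the
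$|X|-2|M|$ unmatched tokens take a vertex that sees it. These at most $|X|-|M|$
vertices include a neighbor of every occupied vertex. Every empty vertex sees a
token of $C$, so adding the vertices that hold those tokens gives a total
dominating set.
\end{proof}

\begin{prp}\label{prp:total}
If $\delta(G)\ge1$, then $\gt(G)\le(3\gw(G)-1)/2$ and $\gt(G)\le\rw(G)$.
\end{prp}

\begin{proof}
Apply Lemma~\ref{lem:match} to a minimum outer placement $X$, with $M$ a maximal
matching and $C$ a minimum vertex cover. The matched tokens form a vertex cover,
and so do all tokens but one. Hence $|C|-|M|\le|C|/2\le(|X|-1)/2$, which gives the
first bound.

For the second, let $X$ be a minimum rainbow outer placement and choose only pairs
of different colors. Then $H$ is bipartite, and by Theorem~\ref{thm:konig} we may
take $|C|=|M|$.
\end{proof}

\subsubsection*{Bound (5,3)}

\begin{prp}\label{prp:lift}
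If $\delta(G)\ge1$, then $\gts(G)\le2\gw(G)$.
\end{prp}

\begin{proof}
Let $X$ be a minimum outer placement. At each empty vertex choose one edge leading
to an occupied vertex, and call it \emph{twisted}. The graph $G'$ has two copies
$v_a,v_b$ of every vertex $v$. A twisted edge $uv$ gives the edges $u_av_b$ and
$u_bv_a$, and any other edge $uv$ gives $u_av_a$ and $u_bv_b$.

If $v$ holds one token, put an $a$-token on $v_a$ and a $b$-token on $v_b$. If $v$
holds two, put both colors on both copies. An empty vertex of $G$ either has a
neighbor with two tokens, or is joined to occupied vertices by both a twisted and
an untwisted edge. In either case each of its copies sees both colors. Thus
$\rw(G')\le2|X|$, and by Proposition~\ref{prp:total} the graph $G'$ has a total
dominating set $T$ with $|T|\le2|X|$.

Now put one token on each vertex $u$ of $G$ for each copy of $u$ in $T$. For every
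$v$, the sets $N(v_a)$ and $N(v_b)$ are disjoint, consist of copies of neighbors of
$v$, and both meet $T$. So $v$ sees two tokens, and $\gts(G)\le|T|$.
\end{proof}

\subsubsection*{Bound (4,3)}

\begin{prp}
If $G$ has an edge, then $\gs(G)\le2\gw(G)-1$.
\end{prp}

\begin{proof}
Let $X$ be a minimum outer placement. If no vertex is empty, then
$\gs\le2\gamma<2|V|\le2|X|$. Otherwise choose an empty vertex $u$ and two tokens
that it sees. Put a token on $u$ and duplicate the other $|X|-2$ tokens. Each
previously occupied vertex now has two tokens in its closed neighborhood, and the
other vertices already had two. This closed placement has $2|X|-1$ tokens.
\end{proof}

\subsubsection*{Bounds (7,6), (8,6) and (8,7)}

Here we identify a simple plain placement with its set of occupied vertices.

\begin{lem}\label{lem:grow}
Let $D$ be a simple outer placement and let $D\subseteq S\subseteq V$. There is a
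set $S'\supseteq S$ with $|S'|\le|S|+|D|-1$ such that
\[
|N(v)\cap S'|\ge\min\{|N(v)\cap S|+1,\ \deg v\}\qquad\text{for all }v\in D.
\]
\end{lem}

\begin{proof}
If $S=V$, take $S'=S$. Otherwise add to $S$ a vertex $u\notin S$. It is a new
neighbor for two vertices of $D$. For each of the other $|D|-2$ vertices of $D$,
add a neighbor outside $S$ if it has one.
\end{proof}

\begin{prp}
If $\delta(G)\ge1$, then $\gd(G)\le2\gtwo(G)-1$. If $\delta(G)\ge2$, then
$\gtd(G)\le3\gtwo(G)-2$ and $\gtd(G)\le2\gd(G)-1$.
\end{prp}

\begin{proof}
Let $D$ be a minimum placement for the parameter on the right. Vertices outside
$D$ have two neighbors in $D$. So a superset of $D$ is closed once each vertex of
$D$ has one neighbor in it, and open once each has two. Starting from $S=D$, apply
Lemma~\ref{lem:grow} once for the first bound, and twice with the same $D$ for the
second. For the third, each vertex of $D$ has a neighbor in $D$ already, so one
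application suffices.
\end{proof}

\subsubsection*{Bound (11,10)}

\begin{prp}\label{prp:recolor}
If $\delta(G)\ge1$, then $\rd(G)\le2\rtwo(G)$.
\end{prp}

\begin{proof}
Start from a minimum simple rainbow outer placement. Call an occupied vertex
\emph{bad} if it sees no token of the opposite color. If a bad vertex $v$ has an
empty neighbor, put a token of the opposite color there. Otherwise all neighbors of
$v$ have the color of $v$, and we change the color of $v$. In both cases the
placement stays simple and outer, $v$ stops being bad, and no vertex becomes bad.
After at most $\rtwo(G)$ steps, each adding at most one token, there is no bad
vertex, and so the placement is closed.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}(i).

\section{Examples of sharpness and non-existence}\label{sec:sharp}

\subsection{Families of graphs}

We write $kG$ for $k$ disjoint copies of $G$. Besides $kK_2$, $kC_4$ and $kK_{4,4}$
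we use the following graphs.
\begin{itemize}
\item $F_n^3$ and $F_n^4$ consist of $n$ triangles, respectively $n$ four-cycles,
sharing one vertex, the center.
\item $W_n$ is the star $K_{1,n+1}$ with $n$ of its edges subdivided once.
\item $S_{n,m}$, for $n\ge3$, has $n$ \emph{branch} vertices and, for each pair of
them, $m$ \emph{link} vertices adjacent to exactly that pair. The graph
$S^+_{n,m}$ has in addition all edges between branch vertices.
\item $B_n$ consists of a five-cycle $xpzqy$ and $n$ further disjoint edges, all of
whose ends are joined to both $x$ and $y$.
\end{itemize}
All but $B_n$ are taken or adapted from~\cite{BBGMS}. The graphs $S^+_{n,m}$ with
general $m$ also appear in~\cite{CER}.

\subsection{Sharpness of the bounds}

To show that $G$ attains a bound $\rho\le\varphi(\sigma)$ that is already proved,
it is enough to find a number $s$ with $\sigma(G)\le s$ and $\rho(G)\ge\varphi(s)$.
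Because of the order $\sqsubseteq$, one upper estimate per family will do.

\begin{claim}\label{cl:est}
The following estimates hold for $k\ge1$ and $n\ge3$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
\text{Graph}&\text{Upper estimate}&\text{Lower estimates}\\ \hline
kK_{4,4}&\rtd\le4k&\gw\ge4k\\
kK_2&\rd\le2k&\gt\ge2k,\quad\gts\ge4k\\
kC_4&\rtwo\le2k&\gamma\ge2k,\quad\gR\ge3k,\quad\rd\ge4k\\
F_n^3&\rd\le n+1&\gtd\ge2n+1\\
F_n^4&\rtwo\le n+1&\gd\ge\gs\ge2n+1,\quad\gtd\ge3n+1\\
W_n&\gR\le n+2&2\gamma\ge\gs\ge2n+2\\
S^+_{n,2n}&\gtd\le n&2\gt\ge2\gamma\ge\gR\ge\rw\ge2n-2\\
S_{n,2n},\ n\text{ odd}&\gtwo\le n&\gR\ge2n-1,\quad\gt\ge(3n-1)/2
\end{array}
\]
\end{claim}

\begin{proof}
All parameters are additive over components, so we may take $k=1$.

\emph{The graphs $K_{4,4}$, $K_2$ and $C_4$.} On $K_{4,4}$, use one token of each
color on each side, at four different vertices. Conversely, an outer placement
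either occupies a whole side, or has an empty vertex on each side and hence two
tokens on each side. The estimates for $K_2$ are immediate. On $C_4$, put $a$ and
$b$ on opposite vertices. No single vertex dominates $C_4$, so $\gamma\ge2$,
$\gR\ge\gamma+1\ge3$ and $\rd\ge2\gamma\ge4$.

\emph{The graphs $F_n^3$ and $F_n^4$.} Put $a$ on the center and $b$ on one other
vertex of each cycle, which in $F_n^4$ is the vertex opposite the center. In both
graphs every vertex has a neighbor of degree $2$, so a simple open placement
occupies all vertices. Now consider a closed placement on $F_n^4$. Each cycle holds
at least two tokens away from the center, in the closed neighborhood of the
opposite vertex. The center or one of its neighbors holds a token, so some cycle
has a vertex $v$ adjacent to the center whose closed neighborhood misses a token of
that cycle, unless the center is occupied. In the first case that cycle holds three
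tokens, as $N[v]$ holds two. In both cases there are at least $2n+1$ tokens.

\emph{The graph $W_n$.} Put two tokens on the center and one on each of the $n$
distant leaves. The lower estimate holds because the $n+1$ leaves have pairwise
disjoint closed neighborhoods.

\emph{The graphs $S^+_{n,2n}$ and $S_{n,2n}$.} For the upper estimates, occupy the
branch vertices. For the lower ones, note that in $S_{n,m}$ and $S^+_{n,m}$
\begin{equation}\label{eq:link}
\text{fewer than $m$ tokens leave an empty link vertex for every pair of branch
vertices.}
\end{equation}
So in a rainbow outer placement with fewer than $2n$ tokens, every pair of branch
vertices holds both colors. Each color is then missing from at most one branch
vertex, and there are at least $2n-2$ tokens. Similarly, in a Roman placement on
$S_{n,2n}$ with fewer than $2n$ tokens, all branch vertices but one hold two tokens.
The closed neighborhood of the last one contains a further token, so there are at
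least $2n-1$. Finally, a total dominating set of $S_{n,2n}$ needs $n-1$ branch
vertices to dominate the link vertices, and $\lceil n/2\rceil$ link vertices to
dominate the branch vertices.
\end{proof}

On $kK_{4,4}$ the least and greatest members of $\sqsubseteq$ both equal $4k$, so
all $48$ bounds that follow from the order are attained. On every other line of
Table~\ref{tab:map}, all the listed column parameters (with $2\gamma$ for column
$1$) are at or below, in $\sqsubseteq$, the parameter in the upper estimate for the
named family. Substituting that estimate into the listed entries gives exactly the
lower estimates of Claim~\ref{cl:est}. This proves Theorem~\ref{thm:main}(ii).

\subsection{Proofs of unboundedness}

As in~\cite{BBGMS}, divide the parameters into four classes:
\[
L_1=\{\gamma,\gt,\gw,\gs,\gts,\rw,\gR\},\quad L_2=\{\gtwo,\gd,\gtd\},\quad
L_3=\{\rtwo,\rd\},\quad L_4=\{\rtd\}.
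\]
The dashes in Table~\ref{tab:bounds} are exactly the entries whose row belongs to a
later class than their column. For $i=1,2,3$ we give a family on which all
parameters in $L_1\cup\dots\cup L_{i+1}$ are finite, one parameter of $L_i$ is
bounded, and one parameter of $L_{i+1}$ is unbounded. By part~(i), all of
$L_1\cup\dots\cup L_i$ is then bounded on this family and all of $L_{i+1}$ is
unbounded, which proves part~(iii). The three families have minimum degree $2$, so
only the finiteness of $\rtd$ needs checking.

For $i=1$, we have $\gamma(F_n^3)=1$ and $\gtd(F_n^3)\ge2n+1$.

For $i=2$, the branch vertices show that $\gtwo(S_{3,m})\le3$. On the other hand,
$\rtwo(S_{3,m})\ge m$, since otherwise~\eqref{eq:link} would force the three branch
vertices to have pairwise different colors.

For $i=3$, putting $a$ on $x$ and $b$ on $p,z,q,y$ shows that $\rtwo(B_n)\le5$.
Putting $a$ on $x,y,p$ and $b$ on all other vertices shows that $\rtd(B_n)$ is
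finite. In any simple rainbow open placement the sets $N(p)=\{x,z\}$ and
$N(q)=\{y,z\}$ are good, so $x$ and $y$ have the same color. Each end of each of
the $n$ further edges can then see the second color only on the other end. Hence
$\rtd(B_n)\ge2n$.

This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Algorithmic and concluding remarks}\label{sec:algo}

The approximation results of~\cite{BBGMS}, which we do not repeat, use the fact that
the bounds are constructive. Our proofs keep this feature. After surplus tokens are
discarded, each construction in Section~\ref{sec:upper} applies to an arbitrary
feasible placement and runs in polynomial time. For $(2,3)$ one takes as $C$ the
smaller of the two covers named in the proof. The only step that is not greedy is a
maximum matching in a bipartite graph.

The table itself implies K\H onig's theorem, so an argument of that strength cannot
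be avoided. Let $H$ be a bipartite graph of order $n$ without isolated vertices, and
obtain $G$ by subdividing every edge once. Coloring the sides of $H$ with $a$ and $b$
gives $\rw(G)\le n$. A total dominating set of $G$ consists of a vertex cover and an
edge cover of $H$, and an edge cover has at least $n-\nu$ edges, where $\nu$ is the
matching number of $H$. Entry $(2,9)$ therefore gives a vertex cover of $H$ of size
at most $\nu$.

\begin{thebibliography}{99}\small

\bibitem{Annor} D.~Y.~B. Annor. Domination parameters of graph covers.
arXiv:2502.14341, 2025.

\bibitem{BL} Y.~Bilu and N.~Linial. Lifts, discrepancy and nearly optimal spectral
gap. \emph{Combinatorica}, 26:495--519, 2006.

\bibitem{BBGMS} F.~Bonomo, B.~Bre\v sar, L.~N. Grippo, M.~Milani\v c, and M.~D. Safe.
Domination parameters with number $2$: interrelations and algorithmic consequences.
\emph{Discrete Appl. Math.}, 235:23--50, 2018. arXiv:1511.00410.

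\bibitem{BHR} B.~Bre\v sar, M.~A. Henning, and D.~F. Rall. Rainbow domination in
graphs. \emph{Taiwanese J. Math.}, 12:213--225, 2008.

\bibitem{CER} A.~Cabrera Mart\'inez, A.~Estrada-Moreno, and J.~A.
Rodr\'iguez-Vel\'azquez. From Italian domination in lexicographic product graphs to
$w$-domination in graphs. arXiv:2011.05371, 2020.

\bibitem{CHH} M.~Chellali, T.~W. Haynes, and S.~T. Hedetniemi. Bounds on weak Roman
and $2$-rainbow domination numbers. \emph{Discrete Appl. Math.}, 178:27--32, 2014.

\bibitem{CJ} M.~Chellali and N.~Jafari Rad. On $2$-rainbow domination and Roman
domination in graphs. \emph{Australas. J. Combin.}, 56:85--93, 2013.

\bibitem{CDHH} E.~J. Cockayne, P.~A. Dreyer, S.~M. Hedetniemi, and S.~T. Hedetniemi.
Roman domination in graphs. \emph{Discrete Math.}, 278:11--22, 2004.

\bibitem{FF} S.~Fujita and M.~Furuya. Difference between $2$-rainbow domination and
Roman domination in graphs. \emph{Discrete Appl. Math.}, 161:806--812, 2013.

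\bibitem{Furuya} M.~Furuya. A note on total domination and $2$-rainbow domination in
graphs. \emph{Discrete Appl. Math.}, 184:229--230, 2015.

\bibitem{Konig} D.~K\H onig. Gr\'afok \'es m\'atrixok. \emph{Mat. Fiz. Lapok},
38:116--119, 1931.

\bibitem{WX} Y.~Wu and H.~Xing. Note on $2$-rainbow domination and Roman domination
in graphs. \emph{Appl. Math. Lett.}, 23:706--709, 2010.

\end{thebibliography}

\end{document}
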